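\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\eps}{\epsilon}
\newcommand{\lap}{\lessapprox}
\newcommand{\jt}{\langle t\rangle}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title{From Kasner to Friedmann by Vacuum Particle Creation:\\
Decay of the Weyl Curvature under Exact Semiclassical Backreaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It has been argued since 1970 that particles created from the vacuum
remove the anisotropy of the early universe. Hu has proposed this
process as the dynamical support for Penrose's Weyl curvature
hypothesis. The evidence comes from expansions in small anisotropy and
from approximate models of the created matter. We prove the effect for
the full semiclassical Einstein equation in Bianchi type I, with a
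conformal scalar field, the exact renormalized stress tensor and
arbitrary curvature-squared couplings. Starting from any Kasner epoch of
sufficiently sub-Planckian curvature, prepared from the Minkowski
vacuum, we construct a smooth future-complete solution free of runaways.
We then show that every such solution tends to a Friedmann universe
whose radiation consists of the created particles. The ratio of Weyl
squared to Ricci squared decays like $t^{-1/2}$, and this rate is
attained. The main step is an estimate of the quantum stress tensor
which holds for all times and for arbitrarily large deformations of
space.
\end{abstract}

\tableofcontents
\bigskip

\noindent{\bf Preface} -- {\small Hu's essay \cite{Hu} examines the Weyl
curvature hypothesis (WCH) \cite{WCH} in classical, semiclassical and
quantum cosmology. Its principal conclusion, in its Sec.~5.1, is that
particle creation drives the geometry to a conformally flat state and so
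switches itself off, in the manner of Lenz's law. Here we make that
conclusion a theorem in its classic setting, the expanding Kasner
universe. Sec.~1 describes earlier work and states the results. Sec.~2
treats the quantum field on a given background, Sec.~3 constructs the
self-consistent solutions, and Sec.~4 finds their late-time behavior. A
reader who wants only the results and their bearing on the WCH may read
Secs.~1 and~5.}

\section{Weyl Curvature Hypothesis and Anisotropy Damping}

\subsection{Earlier work: semiclassical and classical}

\noindent{\bf Particle creation and its backreaction.}
Zel'dovich \cite{Zel} suggested the mechanism, and Zel'dovich and
Starobinsky \cite{ZS} obtained the regularized stress tensor in Bianchi
type I. The closest physical precursor of this paper is the work of
Lukash and Starobinsky \cite{LS}. They switched on particle creation in
a Kasner universe and estimated the ensuing isotropization, treating the
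created particles as classical matter. Hu and Parker \cite{HP}
integrated an approximate form of the backreaction equations
numerically. Hartle and Hu \cite{HH}, and Calzetta and Hu \cite{CH} in
causal form, kept the nonlocal terms at lowest order in the anisotropy.
\medskip

\noindent{\bf Existence theorems.}
For Friedmann--Lema\^{\i}tre--Robertson--Walker (FLRW) spacetimes there
are local and global existence theorems by Pinamonti and Siemssen
\cite{PS}, Gottschalk and Siemssen \cite{GS}, Meda, Pinamonti and
Siemssen \cite{MPS}, and recently Kontou and Meda \cite{KM}. In all of
these the Weyl tensor vanishes identically. Ju\'arez-Aubry and Modak
\cite{JM} treat conformally static spacetimes, and Galanda et al.\
\cite{Gal} solve the linearized problem about Minkowski space. The
linearized equation has runaway solutions, which any physical statement
must exclude \cite{Hor,FW}. We know of no earlier proof of
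isotropization, or of future completeness from Kasner data, for the
nonlinear semiclassical equation.
\medskip

\noindent{\bf Collisionless radiation.}
Misner \cite{Mis} described the effect of freely streaming radiation by
a potential for the anisotropy. Isotropization for the massless
Einstein--Vlasov system in diagonal Bianchi I is due to Rendall
\cite{Ren} and to Heinzle and Uggla \cite{HU}. Decay rates for small
data were found by Barzegar, Fajman and Hei{\ss}el \cite{BFH}, and the
optimal rate $t^{-1/4}$ for the normalized shear by Lee, Nungesser and
Tod \cite{LNT}. Our late-time exponent is this classical one. What has
to be proved here is that the quantum field becomes such a gas, that the
gas is never empty, and that the exact nonlocal fourth-order equation
has global solutions which follow it.

\subsection{Bianchi I cosmology with a conformal field}

The line element is
\[
ds^2=-dt^2+\sum_{i=1}^3a_i(t)^2(dx^i)^2,\qquad
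a_i=ae^{\beta_i},\qquad \sum_i\beta_i=0 .
\]
Put $H_i=\dot a_i/a_i$, $H=\dot a/a$, $\tau=\ln a$ and
$\Sigma=|\dot\beta|/(\sqrt6H)$. Thus $\Sigma=1$ for Kasner and
$\Sigma=0$ for FLRW. The scalar curvature is
\begin{equation}\label{R}
R=6\dot H+12H^2+|\dot\beta|^2 .
\end{equation}
The Weyl tensor is purely electric, with
$C_{abcd}C^{abcd}=8|\mathcal E|^2$ and
\begin{equation}\label{weyl}
\mathcal E_i=-\tfrac12(\ddot\beta_i+H\dot\beta_i)
-\dot\beta_i^2+\tfrac13|\dot\beta|^2 .
\end{equation}

We measure time in units of a starting time $t_0$ and set
$\eps=(t_P/t_0)^2\le1$, where $t_P^2=8\pi G\hbar$. The Planck frequency
is then $\mu=\eps^{-1/2}$. With zero cosmological constant the
semiclassical Einstein equation is $G_{ab}=\eps\langle T_{ab}\rangle$,
and the field obeys $(\Box-R/6)\phi=0$.

All our metrics have $a_i=1$ for $t\le1/2$, and the state is always the
Minkowski vacuum of that region. For a smooth metric this state is
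Hadamard at all times \cite{FSW}. We use the standard point-splitting
stress tensor \cite{Wald,Mor,HW}, with mass scale $\mu$ in the Hadamard
parametrix, and add arbitrary fixed multiples of the variations of
$\int R^2$ and $\int C_{abcd}C^{abcd}$. This tensor is conserved. Its
trace is $\mathcal Q+b\,\Box R$, where $\mathcal Q$ is a fixed quadratic
curvature invariant and $b$ may be any real number. By reflection
symmetry it is diagonal. If $\rho$ is its energy density and
$\Pi=(\Pi_i)$ the trace-free part of its pressures, the field equations
are
\begin{equation}\label{sce}
3H^2-\tfrac12|\dot\beta|^2=\eps\rho,\qquad
\ddot\beta+3H\dot\beta=\eps\Pi,\qquad
R=-\eps(\mathcal Q+b\,\Box R).
\end{equation}

\noindent{\bf Initial conditions.}
Fix any exponents with $\sum p_i=\sum p_i^2=1$, and any smooth metric
$g_*$ of the above form with $a_i=t^{p_i}$ for $t\ge1$. Write $H_i^*$
for its expansion rates. The interval $t<4$ is a preparation stage,
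during which the geometry is driven externally and stays near $g_*$.
From $t=4$ on there is no source except the quantum field. Such
preparation is a familiar way to obtain Hadamard data; compare
\cite{Gal}.

We call a smooth metric a \emph{tame solution} with constant $C_0$ if it
satisfies \eqref{sce} for all $t\ge4$ and
\begin{equation}\label{tame}
|\partial_t^jH_i|\le C_0\,t^{-1-j}\qquad(0\le j\le10,\ t>0).
\end{equation}
Condition \eqref{tame} excludes runaways. It does not ask for small
shear, and the Kasner expansion itself satisfies it.

\subsection{Statement of the results}

\begin{theorem}[Existence]\label{T1}
For every $g_*$ and every choice of the two renormalization constants
there is a $C_0$ with the following property. For all small $\eps$ there
is a tame solution with constant $C_0$ which equals $g_*$ for $t\le1$
and has $|H_i-H_i^*|\le C_0\eps^{1/8}$ for $t\le4$.
\end{theorem}

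Let $\mathcal N_{\mathbf k}$ be the final number of particles created in
the mode $\mathbf k$, and put
\begin{equation}\label{W}
W(\beta)=\int\frac{d^3k}{(2\pi)^3}\,\mathcal N_{\mathbf k}
\Big(\sum_ik_i^2e^{-2\beta_i}\Big)^{1/2}.
\end{equation}
Derivatives of $W$ are taken within the plane $\sum\beta_i=0$.

\begin{theorem}[Isotropization]\label{T2}
Given $g_*$, the renormalization constants and $C_0$, there are
$\eps_0,c,C>0$ such that the following holds for every tame solution
with constant $C_0$ that has $\eps\le\eps_0$ and $|H_i-H_i^*|\le\eps_0$
for $t\le4$.
\begin{enumerate}
\item[(a)] $W$ is finite and has a unique minimum point $\beta_\infty$,
with $c\le W(\beta_\infty)\le C$. As $t\to\infty$,
\[
\beta\to\beta_\infty,\qquad a^4/t^2\to\tfrac43\eps W(\beta_\infty).
\]
The spacetime is future causally geodesically complete.
\item[(b)] There is a time $t_F$, with $c\,\eps^{-3/2}\le t_F\le\eps^{-C}$,
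such that for $t\ge t_F$
\[
\beta-\beta_\infty=(t/t_F)^{-1/4}\sum_{j=1}^2
\mathbf b_j\cos(\nu_j\ln t+\varphi_j)+O\big((t/t_F)^{-3/8}\big)
\]
uniformly in $\eps$. Here $\mathbf b_1\perp\mathbf b_2$,
$c\le|\mathbf b_1|+|\mathbf b_2|\le C$, and
$\sqrt3/4\le\nu_j\le\sqrt7/4$.
\item[(c)] The quantity
$(t/t_F)^{1/2}\,C_{abcd}C^{abcd}/R_{ab}R^{ab}$ is at most $C$ for
$t\ge t_F$, and its upper limit as $t\to\infty$ is at least $c$.
\item[(d)] $\big|\int_4^\infty\Sigma^2H\,dt-\ln(t_0/t_P)\big|\le C$.
\end{enumerate}
\end{theorem}

For small $\eps$, the solutions of Theorem~\ref{T1} satisfy the
hypotheses of Theorem~\ref{T2}.

\section{Quantum Field in Bianchi I: the Stress Tensor at All Times}

\noindent{\bf Notation.}
Constants implied by $\lesssim$ and $O$ do not depend on $\eps$, on time
or on the wave vector. Let $\jt=\max(1,|t|)$, and let $|v|_{s,t}$ be the
H\"older $C^s$ norm of $\sigma\mapsto v(t+\sigma\jt)$ on
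$|\sigma|\le1/2$, within the domain of $v$. For integer $s$ the top
derivative is measured in $L^\infty$. We write $v=O_s(h)$ if
$|v|_{s,t}\lesssim h(t)$.

In estimates up to a time $T\ge1$ we put $\lambda=\sqrt{\ln(T+2)}$ and
write $v\lap h$ for $|v|\le Ce^{C\lambda}h$. The factor $e^{C\lambda}$
is also written $T^{o(1)}$. It absorbs powers of $\ln T$ and grows more
slowly than any positive power of $T$.

\subsection{Admissible backgrounds}

Let $s=r+\theta$, with an integer $r\ge8$ and $0<\theta<1$. We call a
metric \emph{admissible} if
\begin{equation}\label{adm}
H_i=O_{s+1}(\jt^{-1}),\qquad tH\ge\tfrac15\ \ (t\ge1),\qquad
\int_1^\infty\big[(\Sigma^2-1)_++t^2|R|\big]\frac{dt}t\lesssim1 .
\end{equation}
No field equation and no bound on $\beta$ are assumed in this section.

Write $\mathbf k=kn$ with $n\in S^2$, and define
\[
\omega^2=\sum_i\frac{n_i^2}{a_i^2},\qquad
w_i=\frac{n_i^2}{a_i^2\omega^2},\qquad
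x=\int_0^t\omega\,dt',\qquad z^2=a^3\omega,\qquad \ell=t\omega .
\]
The mode functions are $f_+/(z\sqrt{2k})$, where
\begin{equation}\label{mode}
f_{xx}+(k^2-V)f=0,\qquad V=\frac{z_{xx}}z-\frac R{6\omega^2},\qquad
f_\pm=e^{\mp ikx}\ \ (x\le\tfrac12).
\end{equation}
Since $\dot\omega/\omega=-H-w\cdot\dot\beta$ and
$\dot z/z=H-\frac12w\cdot\dot\beta$, we find
\begin{equation}\label{V}
\omega^2V=-\tfrac12\,w\cdot\ddot\beta+V_1 .
\end{equation}
Here $V_1$ is a quadratic form in the $H_i$ with coefficients polynomial
in $w$. In particular $V=O_s(\ell^{-2})$.

From \eqref{R} and $|w\cdot\dot\beta|\le2\Sigma H$ we have, for $t\ge1$,
\begin{equation}\label{mono}
\begin{gathered}
\frac{d\ln(\omega/H)}{d\tau}\ge(1-\Sigma)^2-\frac R{6H^2},\\
\frac{d\ln(a^3H)}{d\tau}=1-\Sigma^2+\frac R{6H^2},\qquad
\frac{d\ln(a^2H)}{d\tau}=-\Sigma^2+\frac R{6H^2}.
\end{gathered}
\end{equation}
Call a positive function \emph{almost increasing} if the total negative
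variation of its logarithm is $O(1)$. By \eqref{adm} and \eqref{mono},
the functions $\omega/H$, $a^3H$, their product $z^2$, and $1/(a^2H)$
are almost increasing. Hence, for $1/4\le t\le t'$,
\begin{equation}\label{geom}
1\lesssim\ell(t)\lesssim\ell(t'),\quad
\ell\lesssim x\lesssim\ell\ln(t+2),\quad
\frac{a(t')^2}{t'}\lesssim\frac{a(t)^2}t\lesssim1,\quad a^3\gtrsim t .
\end{equation}

Near the flat Kasner solution there are directions in which $\ell$
hardly grows, so the modes need not become adiabatic uniformly in $n$.
They do so on average. Indeed $d^2n/(a\omega)^3$ is the solid angle
element of the physical direction, whose squared components are the
$w_i$. So $\int\omega^{-3}d^2n=4\pi a^3$, and
\begin{equation}\label{ang}
\|\ell^{-1}\|_{L^3(S^2)}\lesssim\frac at\lesssim t^{-1/2},\qquad
\|M(T)\|_{L^3(S^2)}\lap1,\qquad
M(T):=\sup_{1/4\le t\le T}\frac{z^2}{\ell^2}\ge1 .
\end{equation}
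For the second bound, note that
$\|z^2/\ell^2\|_{L^3}\lesssim a^4/t^2\lesssim1$, and sum over the
$O(\lambda^2)$ dyadic time intervals.

\subsection{Reduction of the stress tensor to one function}

Put $F=f_+f_-$, which is $|f_+|^2$ for real $V$, and define
\begin{equation}\label{AE}
\begin{gathered}
\tilde F=F-1-\frac V{2k^2}\mathbf 1_{k\ge1},\qquad
A=\int_0^\infty k\tilde F\,dk,\\
\hat A=A+\tfrac12V\ln\frac\mu\omega,\qquad
E=-\tfrac12\int_0^xV_y\,A\,dy .
\end{gathered}
\end{equation}
We write $\loc$ for a polynomial in the $H_i$ and their derivatives with
constant coefficients independent of $\eps$. Giving $\partial_t^jH_i$
weight $j+1$, it has weight 2 in the formula for $S$ below and weight 4
elsewhere.

For a smooth metric let $S=\langle\phi^2\rangle$ and
$P_i=a_i^{-2}\langle(\partial_i\phi)^2\rangle$, both defined by Hadamard
subtraction. The field equation holds at coincidence up to a local term,
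which gives
$\langle\dot\phi^2\rangle=\sum P_i+\frac16RS+\frac12(\ddot S+3H\dot S)+\loc$.
We insert this in
\[
T_{ab}=\partial_a\phi\,\partial_b\phi-\tfrac12g_{ab}(\partial\phi)^2
+\tfrac16(G_{ab}+g_{ab}\Box-\nabla_a\nabla_b)\phi^2
\]
and obtain
\begin{equation}\label{rhoPi}
\begin{aligned}
\rho&=\textstyle\sum_jP_j+\frac14\ddot S+\frac54H\dot S
+\big(\frac1{12}R+\frac16G_{00}\big)S+\loc,\\
\Pi_i&=\textstyle P_i-\frac13\sum_jP_j
+\frac16(\ddot\beta_i+3H\dot\beta_i)S+\frac16\dot\beta_i\dot S+\loc .
\end{aligned}
\end{equation}
We claim that
\begin{equation}\label{SP}
\begin{aligned}
S&=\frac1{16\pi^3}\int\frac{\hat A}{z^2}\,d^2n+\loc,\\
P_i&=\frac1{16\pi^3a^3}\int w_i\,\omega
\Big(E-\tfrac14\hat A_{xx}+V\hat A-\tfrac18V^2\ln\frac\mu\omega\Big)d^2n
+\loc .
\end{aligned}
\end{equation}

To see this, note that the equal-time two-point function is the Fourier
transform of $F/2q$ in the physical momentum, whose length is
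$q=k\omega$. The WKB expansion is
\[
F=1+\frac V{2k^2}+\frac{3V^2-V_{xx}}{8k^4}+O(k^{-6}).
\]
For $S$, subtract the first term for all $q$ and the second for
$q\ge\mu$. For $P_i$, subtract the first two terms for all $q$ and the
third for $q\ge\mu$. The remainders are integrable. Up to terms that
vanish at zero separation, the transforms of the subtracted terms are
sums of homogeneous functions of the separation and a multiple of
$\ln(\mu\times\text{distance})$, with local coefficients. The parametrix
and its derivatives have expansions of the same kind. The difference has
a limit at coincidence, and that limit is therefore a local term. This
gives the formula for $S$.

For $P_i$ put $e=\frac12(|\partial_xf_+|^2+(k^2-V)F)$. By \eqref{mode},
\begin{equation}\label{e}
k^2F=e-\tfrac14F_{xx}+VF,\qquad e=k^2-\tfrac12\int_0^xV_yF\,dy .
\end{equation}
Expressing $F$ through $\tilde F$ on the right shows that the subtracted
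integral of $k^3F$ is
$E-\frac14A_{xx}+VA+\frac18(3V^2-V_{xx})\ln(\mu/\omega)$. This differs
from the bracket in \eqref{SP} by $\omega^{-4}$ times a polynomial in
$w$ and the $\partial_t^jH_i$. The difference is local after integration
with $d^2n/(a\omega)^3$, which proves \eqref{SP}.

For metrics of finite smoothness we take \eqref{rhoPi} and \eqref{SP} as
the definition of $\rho$ and $\Pi$.

\subsection{Mode functions inside and outside the horizon}

Fix $n$ and $T\ge1$, and put $X=x(T)$. For a complex function $U(y)$ on
$y\le X$ which vanishes for $y\le1/4$, let $\|U\|_j$ be the $C^j$ norm of
$y^2U$ as a function of $\ln y$. By \eqref{geom}, $\|V\|_s\lap1$ and
$\int_0^X|V|\,dy\lesssim\lambda^2$. We shall need all potentials in the
complex ball
\[
\mathcal B=\{V+U:\ \|U\|_3<\lambda^{-2}\}.
\]
Let $t_k$ be the first time $t\ge1/4$ at which $k\ell\ge\lambda$, or
$\infty$ if there is none. Put $Z(t)=z(\min(t,t_k))$.

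\begin{lemma}\label{L1}
Let $f$ solve the mode equation with a potential in $\mathcal B$, and
put $[f]=|f|+|f_x|/(k+\ell^{-1})$. For $1/4\le t\le t'\le T$,
\[
[f](t')\lap\frac{Z(t')}{Z(t)}\,[f](t).
\]
Moreover $\int_0^{\lambda^2}kZ(T)^2dk\lap M(T)$.
\end{lemma}

\begin{proof}
On $[1/4,1]$ apply Gronwall's inequality to $|f|^2+|f_x|^2/(k^2+1)$.
After $t_k$ we have $k\ell\gtrsim\lambda$, and the logarithm of
$|f|^2+|f_x|^2/k^2$ changes by at most
\[
\int\frac{|V+U|}k\,dx\lesssim\int\frac{dt}{tk\ell}\lesssim\lambda .
\]
For $1\le t\le t_k$, the function $\psi=f/z$ obeys
\[
\ddot\psi+3H\dot\psi+\Omega^2\psi=q\psi,\qquad
\Omega^2=k^2\omega^2+\frac{H^2}{\lambda^2},\qquad
q=\frac{H^2}{\lambda^2}-\frac R6+\omega^2U .
\]
The quantity $I=|\psi|^2+|\dot\psi|^2/\Omega^2$ satisfies
\[
\dot I\le-2\,\partial_t\ln(a^3\Omega)\,\frac{|\dot\psi|^2}{\Omega^2}
+\frac{|q|}\Omega\,I .
\]
The function $a^3\Omega$ is almost increasing, because its logarithmic
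derivative is a convex combination of those of $z^2$ and $a^3H$. Also
$\int|q|\,dt/\Omega\le\lambda\int|q|\,dt/H\lesssim\lambda$ by
\eqref{adm}. So $I$ grows by at most a factor $Ce^{C\lambda}$. Since
$z\sqrt I$ and $[f]$ are comparable up to powers of $\lambda$, the first
claim follows.

For $k\le\lambda^2$ the definitions give
$Z(T)^2\lap M\min(X^2,k^{-2})$. Since $\ln X\lesssim\lambda^2$, the
second claim follows.
\end{proof}

For $k\ge\lambda^2$ we use the WKB series, writing $V$ for any potential
in $\mathcal B$. Put $m_0=1$ and $2m_{j+1}'=m_j''-Vm_j$, with
$m_{j+1}=0$ in the past, and write
\begin{equation}\label{wkb}
f_\pm=e^{\mp ikx}\Big(\sum_{j=0}^3m_j(x)(\pm ik)^{-j}+d_\pm\Big).
\end{equation}
The $m_j$ and their first two derivatives are $\lap1$. The truncated
series leaves a residual of modulus $k^{-3}|m_3''-Vm_3|$ in the mode
equation, and its $L^1$ norm is $\lap k^{-3}$. Since
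$\|V\|_{L^1}/k\lesssim1$, Gronwall's inequality and the equation give
\begin{equation}\label{wkberr}
\partial_x^jd_\pm\lap k^{j-4}\qquad(j=0,1,2).
\end{equation}
In particular $\tilde F\lap k^{-4}$ in this range. With Lemma~\ref{L1}
this gives
\begin{equation}\label{abs}
\int_0^\infty k\,|\tilde F(X,k)|\,dk\lap M(T).
\end{equation}

\subsection{The memory term is smoothing}

The part of $F$ linear in $V$ is
$F^{(1)}=k^{-1}\int_0^x\sin(2k(x-y))V(y)\,dy$. Accordingly
$A=A^{(1)}+B$, where, with Euler's constant $\gamma$,
\begin{align}
A^{(1)}&=\tfrac12\lim_{h\to0}\Big[\int_0^{x-h}\frac{V(y)}{x-y}\,dy
+(\ln2h+\gamma)V(x)\Big],\label{A1}\\
B&=\int_0^\infty k\,(F-1-F^{(1)})\,dk .\nonumber
\end{align}
The next lemma is the central estimate. It says that $B$ has two more
derivatives than $V$. It also says that $B$ varies on the Hubble time,
although the individual modes oscillate much faster.

\begin{lemma}\label{L2}
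$B=O_{r+2}(t^{o(1)}M\ell)$ for $t\ge1$.
\end{lemma}

\begin{proof}
Regard $B(X)$ as a functional $B[V]$ on $\mathcal B$. Two integrations
by parts give $F^{(1)}-V/2k^2\lap k^{-3}$. So the defining integral
converges uniformly on $\mathcal B$, the functional is holomorphic, and
$B\lap M$ by \eqref{abs}.

\emph{Step 1: the first derivative.} Let $\mathcal D=y\partial_y+2$. We
show that, everywhere on $\mathcal B$ and for smooth $h$ vanishing for
$y\le1/4$,
\begin{equation}\label{dB}
dB[V](\mathcal D^ih)\lap MX\,\|h\|_\theta,\qquad i=0,1,2 .
\end{equation}
Take $\|h\|_\theta=1$. We can write $\mathcal D^ih=U_0+U_1'+U_2''$, where
each $U_j$ is a constant multiple of $y^jh$. Thus
$|U_j|\lesssim y^{j-2}$, and $U_2$ is bounded in $C^\theta$.

Let $\Delta(X,y)=[f_-(X)f_+(y)-f_+(X)f_-(y)]/2ik$ be the retarded Green
function. Variation of constants gives
$dB[V]v=\int_0^\infty dk\int_0^X\Gamma(k,y)v(y)\,dy$, where
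\begin{align*}
\Gamma+\sin2k(X-y)
&=k\Delta(X,y)\,[f_+(X)f_-(y)+f_-(X)f_+(y)]\\
&=\frac1{2i}\,[f_-(X)^2f_+(y)^2-f_+(X)^2f_-(y)^2].
\end{align*}
Since $\Gamma(k,X)=0$,
\begin{equation}\label{parts}
\int_0^X\Gamma\,\mathcal D^ih\,dy
=\int_0^X(\Gamma U_0-\Gamma_yU_1+\Gamma_{yy}U_2)\,dy
-\Gamma_y(k,X)U_2(X).
\end{equation}

Suppose $k\le\lambda^2$. As functions of $X$, $\Delta$ and $\Delta_y$ are
solutions with Cauchy data $(0,1)$ and $(-1,0)$ at $y$. Also
$\Delta_{yy}=(V(y)-k^2)\Delta$. Regarding $Z$ as a function of $y$,
Lemma~\ref{L1} gives, for $j\le2$,
\[
\partial_y^j\Delta\lap\frac{Z(X)}{Z(y)}(k+y^{-1})^{j-1},\qquad
\partial_y^jf_\pm\lap Z(y)(k+y^{-1})^j .
\]
The factors $Z(y)$ cancel in the first expression for $\Gamma$, so
\[
\partial_y^j\Gamma\lap1+kZ(X)^2(k+y^{-1})^{j-1}.
\]
The integral of the right side over $k\le\lambda^2$ is $\lap My$ for
$j=0$ and $\lap M$ for $j=1,2$. By \eqref{parts} these modes contribute
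$\lap MX$.

Suppose $k\ge\lambda^2$. By \eqref{wkb} and \eqref{wkberr},
\[
f_\mp(X)^2f_\pm(y)^2=e^{\pm2ik(X-y)}
\Big(1+\sum_{j=1}^3c_j(y)(\pm ik)^{-j}+\tilde d_\pm\Big).
\]
Here the $c_j$ and their first two derivatives are $\lap1$, and
$\partial_y^j\tilde d_\pm\lap k^{j-4}$ for $j\le2$. At $y=X$ the
expansion is even in $k$, so $c_1(X)=c_3(X)=0$. The part of $\Gamma$
coming from $\tilde d_\pm$ therefore vanishes at $y=X$. By
\eqref{parts} it contributes $\lap X\int_1^\infty k^{-2}dk$.

In the remaining terms we integrate over $k$ first. This is allowed
because the truncated integrals have a common logarithmic bound at
$y=X$. The result is the kernel $K(y)=\sum_jc_j(y)I_j(X-y)$, where
\[
I_1(\xi)=-\!\int_{\lambda^2}^\infty\!\frac{\cos2k\xi}k\,dk,\quad
I_2(\xi)=-\!\int_{\lambda^2}^\infty\!\frac{\sin2k\xi}{k^2}\,dk,\quad
I_3(\xi)=\int_{\lambda^2}^\infty\!\frac{\cos2k\xi}{k^3}\,dk .
\]
We have $I_3'=2I_2$, $I_2'=2I_1$ and $I_1'=\cos(2\lambda^2\xi)/\xi$. With
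$\xi=X-y$ we also have $c_1\lap\min(1,\xi)$. Hence $K(X)=0$ and
\[
K\lap1,\qquad K'\lap1+\ln_+(1/\xi),\qquad K''\lap1+1/\xi .
\]
The terms $\int KU_0$ and $-\int K'U_1$ are $\lap X$. So is
\[
\int_0^XKU_2''\,dy=\int_0^XK''\,\big(U_2-U_2(X)\big)\,dy-K'(0)U_2(X),
\]
by the H\"older bound on $U_2$. This proves \eqref{dB}.

\emph{Step 2: scaling.} Here we use the idea of Klainerman's scaling
vector field \cite{Kla}. Suppose first that $V$ is smooth, and put
$V_\sigma(y)=e^{2\sigma}V(e^\sigma y)$. Rescaling $k$ gives
$B[V_\sigma]=e^{2\sigma}B(e^\sigma X)$. Differentiate $j$ times at
$\sigma=0$, where $1\le j\le r+2$. Then $(\mathcal D^jB)(X)$ is a finite
sum of terms
\[
d^pB[V](\mathcal D^{j_1}V,\dots,\mathcal D^{j_p}V),\qquad
j_1\ge\dots\ge j_p\ge1,\qquad j_1+\dots+j_p=j .
\]
The first argument is $\mathcal D^ih$ with $i=\min(j_1,2)$ and
$\|h\|_\theta\lap1$. For the others
$j_l+3\le(r+2)/2+3\le r$, so their norms $\|\cdot\|_3$ are $\lap1$.
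Cauchy's estimates on $\mathcal B$, applied to the holomorphic function
in \eqref{dB}, bound each term by $\lap MX$.

For general $V$ apply this argument to mollifications of $V$. They
eventually lie in the ball of half the radius and obey the same bounds,
so the estimate passes to the limit. Finally,
$t\partial_t=(\ell/x)\,x\partial_x$ with $\ell/x=O_{s+2}(1)$, and
$X\lap\ell(T)$.
\end{proof}

\subsection{Created particles and vacuum polarization}

For a constant $m>0$, let $L$ be the Fourier multiplier
$\ln(i\xi/m\mu)$ in the variable $t$. That is,
\[
Lv(t)=-\lim_{h\to0}\Big[\int_{-\infty}^{t-h}\frac{v(t')}{t-t'}\,dt'
+(\ln m\mu h+\gamma)\,v(t)\Big].
\]
Choose a smooth $\chi$ which is 1 near 0 and vanishes beyond $1/3$. For
$t\ge3$ let $L_0$ be the part of $L$ obtained by inserting
$\chi(1-t'/t)$ in the integral:
\[
L_0v(t)=-\int_0^1[\chi(\sigma)v(t-t\sigma)-v(t)]\frac{d\sigma}\sigma
-(\ln m\mu t+\gamma)\,v(t).
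\]
The bracket gains a factor $\sigma^{\theta/2}$ at the cost of $\theta/2$
derivatives. So, for integer $j\ge0$,
\begin{equation}\label{L0}
v=O_{j+\theta}(t^{-p})\quad\Longrightarrow\quad
L_0v=O_{j+\theta/2}(t^{-p}\ln\mu t).
\end{equation}

\begin{proposition}\label{P}
On an admissible background, $\mathcal N_{kn}$ exists for almost every
$n$, and
\[
N(n)=(2\pi)^{-3}\int_0^\infty k^3\mathcal N_{kn}\,dk
\]
satisfies $\|N\|_{L^1(S^2)}\lesssim1$. Put $\kappa=1/(480\pi^2)$. There
is an $m>0$, depending only on the renormalization constants, such that
for $t\ge3$
\begin{align}
\rho&=a^{-4}W+O(t^{-4}\ln\mu t)+O(t^{-1+o(1)}a^{-3}),\label{rho}\\
\Pi&=-a^{-4}\nabla W-\kappa\,\partial_t^2L_0\ddot\beta
+O_{r-1+\theta/2}(t^{-4}\ln\mu t)+O_r(t^{-1+o(1)}a^{-3}).\label{Pi}
\end{align}
\end{proposition}

\begin{proof}
\emph{The particles.} By \eqref{abs},
$|t\dot E|\le Ct^{o(1)}M\ell^{-2}$. By \eqref{geom}, \eqref{ang} and
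H\"older's inequality, $E$ has a limit $E_\infty$ for almost every $n$,
and
\begin{equation}\label{tail}
\int\ell(t)\,|E_\infty-E(t)|\,d^2n
\lesssim\int_t^\infty t'^{\,o(1)}\|M\ell^{-1}\|_{L^1}\frac{dt'}{t'}
\lesssim t^{-1/2+o(1)} .
\end{equation}
Similarly $\int d^2n\int|V|\,dx<\infty$. For almost every $n$, then, $V$
is integrable and tends to zero. The Bogoliubov coefficients exist, and
$e\to k^2(1+2\mathcal N_{kn})$. By \eqref{e},
$2k^2\mathcal N_{kn}=-\frac12\int_0^\infty V_y\tilde F\,dy$. The bound
\eqref{abs} justifies Fubini's theorem, which gives
\[
E_\infty=2\int_0^\infty k^3\mathcal N_{kn}\,dk=16\pi^3N .
\]
Replacing $E$ by $E_\infty$ in \eqref{SP} thus produces the terms
$a^{-4}W$ and $-a^{-4}\nabla W$.

\emph{The linear term.} Change the variable in \eqref{A1} to $t'$. The
resulting term in $\ln\omega$ cancels the one in \eqref{AE}, and
\[
\hat A-B=\tfrac12\lim_{h\to0}\Big[\int_0^{t-h}
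\frac{J(t,t')V(t')}{t-t'}\,dt'+(\ln2\mu h+\gamma)V\Big],\qquad
J=\frac{\omega(t')(t-t')}{x(t)-x(t')} .
\]
Split the integral with $\chi(1-t'/t)$. In the distant part
$x(t)-x(t')\gtrsim\ell(t)$, so that part is
$O_{r+2}(t^{o(1)}\ell^{-1})$.

In the near part $J$ has $s+2$ bounded scale-invariant derivatives, and
$J(t,t)=1$. Insert \eqref{V} and write
\[
J(t,t')\,(\omega^{-2}w)(t')=(\omega^{-2}w)(t)+(t-t')J_1(t,t'),
\]
and similarly for $J\omega^{-2}$. The kernel $J_1$ has size
$\omega^{-2}/t$, with $s+1$ scale-invariant derivatives. Its
contribution is a Volterra integral without singularity.
Differentiating it once shows that it is $O_{s+1}(\ell^{-2})$. We apply
\eqref{L0} to $V_1=O_{s+1}(t^{-2})$ and use Lemma~\ref{L2}. With $m=2$
for the moment, the result is
\begin{equation}\label{Ahat}
\hat A=\frac{w\cdot L_0\ddot\beta}{4\omega^2}
+O_{r+1+\theta/2}(\ell^{-2}\ln\mu t)+O_{r+2}(t^{o(1)}M\ell).
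\end{equation}
Taking $\mu=1$ here gives $A=O_r(t^{o(1)}M\ell)$, and hence
$t\dot E=O_{r-1}(t^{o(1)}M/\ell)$.

\emph{Substitution.} We put \eqref{Ahat} into \eqref{rhoPi} and
\eqref{SP}, using
\[
\partial_x=\ell^{-1}t\partial_t,\qquad
\omega a^{-3}=\ell/(ta^3),\qquad \ell/z^2=t/a^3 .
\]
By \eqref{ang} and \eqref{tail}, the last term of \eqref{Ahat} and the
difference $E-E_\infty$ contribute $O_r(t^{-1+o(1)}a^{-3})$. All
remaining terms carry the measure $d^2n/(a\omega)^3$, of total mass
$4\pi$, and are $O(t^{-4}\ln\mu t)$. This proves \eqref{rho}.

In $\Pi$ the remaining terms are $O_{r-1+\theta/2}(t^{-4}\ln\mu t)$, with
two exceptions. The first comes from $-\frac14\hat A_{xx}$ and equals
\[
-\frac1{256\pi^3}\int(w_i-\tfrac13)\,
w\cdot\partial_t^2L_0\ddot\beta\;\frac{d^2n}{(a\omega)^3}
=-\frac1{256\pi^3}\,\frac{8\pi}{15}\,\partial_t^2L_0\ddot\beta_i
=-\kappa\,\partial_t^2L_0\ddot\beta_i .
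\]
The second is the part of $\loc$ containing $\partial_t^3H_j$. It is
linear, trace-free and covariant under permutations of the axes. So it
is a constant multiple of $\partial_t^4\beta_i$, and we absorb it in $m$.
\end{proof}

The same argument on a bounded time interval gives the regularity
asserted in \eqref{Pi} when $H_i$ is only locally $C^{s+1}$, with
constants depending on the interval.

\subsection{A Kasner epoch always creates particles}

Let $N_*$ be the function $N$ of the background $g_*$, which is
admissible.

\begin{lemma}\label{L3}
(i) Suppose a sequence of metrics satisfies \eqref{adm} with common
constants and the $H_i$ converge locally uniformly. Then $N$ converges
in $L^1$, and at fixed $\mu$ the stress $\Pi$ converges locally
uniformly, to those of the limit metric.

(ii) The number $c_*=\frac12\min_i\int|n_i|N_*\,d^2n$ is positive.
\end{lemma}

\begin{proof}
(i) By interpolation $V$ converges in $C^r$ on bounded intervals,
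uniformly in $n$. Hence $A$ and $E$ converge there, and so do the
required derivatives of $A$, again by interpolation. The uniform bound
\eqref{tail} gives the convergence of $E_\infty$.

(ii) Let $p_1\le0$ be the smallest exponent. Near the first axis
$\ell\gtrsim t$, so $\int|V|\,dx$ converges uniformly there and
$\mathcal N_{kn}$ is continuous in $(k,n)$ for $k>0$. It is enough to
show that it does not vanish identically on the axis.

On the axis, for $t\ge1$, we have $R=0$ and $z^2=(1-p_1)y$ with
$y=x+\text{const}$. Thus $V=-1/(4y^2)$. If $\mathcal N_{kn}=0$, then
$f_+$ is a unimodular multiple of the Hankel solution
$(\pi ky/2)^{1/2}H_0^{(2)}(ky)$. If this held for all $k>0$, then $f_+$
would tend to zero as $k\to0$ at every $t\ge1$. But its limit is the
solution of $f_{xx}=Vf$ which equals 1 in the past, and that solution
cannot vanish on an interval.
\end{proof}

For any positive measure $N$ on $S^2$ put
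$W_N(\beta)=\int(\sum n_i^2e^{-2\beta_i})^{1/2}dN$. For the density in
Proposition~\ref{P} this is \eqref{W}. We always have
$|\nabla^jW_N|\le C_jW_N$. Moreover, in the total variation norm,
\begin{equation}\label{Wlow}
\|N-N_*\|\le c_*\quad\Longrightarrow\quad
W_N(\beta)\ge c_*\max_ie^{-\beta_i}\ge c_* .
\end{equation}

\section{Semiclassical Backreaction: Global Solutions without Runaways}

We now prove Theorem~\ref{T1}. Fix $r=9$, $\theta=1/16$ and
$\delta=\eps^{1/8}$. Let $0\le\zeta\le1$ be smooth, equal to 0 for
$t\le1$ and to 1 for $t\ge2$, and put $\zeta_1(t)=\zeta(t-2)$. Our
unknowns are a collisionless gas and small corrections to its stress
tensor.

\subsection{A forced classical system}

Let $\mathcal K$ consist of the triples $(N,u,u_0)$ with
\[
\|N-N_*\|\le c_*,\qquad |u|_{s,t}\le\delta\jt^{-19/8},\qquad
|u_0|_{s+1,t}\le\delta t^{-19/8}.
\]
Here $N$ is a positive measure on $S^2$, $u$ is a trace-free vector
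function on $\mathbb R$, and $u_0$ is a function on $[1,\infty)$. With
the weak-$*$ topology for $N$ and local uniform convergence for $u$ and
$u_0$, the set $\mathcal K$ is convex, compact and metrizable.

Given such a triple, take $g=g_*$ for $t\le1$ and continue it, with
$H>0$, by
\begin{equation}\label{forced}
\begin{aligned}
3H^2&=\tfrac12|\dot\beta|^2+\zeta\,(\eps a^{-4}W_N+u_0),\\
\ddot\beta+3H\dot\beta&=\zeta\,(-\eps a^{-4}\nabla W_N+u).
\end{aligned}
\end{equation}

\begin{lemma}\label{L4}
For small $\eps$ this metric exists for all time and is admissible, with
constants independent of $\eps$ and of the triple. It satisfies
$a^4\gtrsim\eps t^2$, and $H_i-H_i^*=O(\delta)$ on each bounded interval.
\end{lemma}

\begin{proof}
On bounded intervals \eqref{forced} is an $O(\delta)$ perturbation of
the vacuum equations. For $t\ge2$, differentiating the first equation
and using the second and \eqref{R} gives
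\begin{equation}\label{HR}
HR=\dot u_0+4Hu_0+\dot\beta\cdot u .
\end{equation}
As long as $tH\ge1/5$, the first equation gives
$\Sigma^2\le1+C\delta t^{-3/8}$, and \eqref{HR} then gives
$|R|\lesssim\delta t^{-19/8}$. Hence
$\partial_t(1/H)=2+\Sigma^2-R/6H^2$ lies in $[1,4]$. Since
$1/H(2)=6+O(\delta)$, we get $1/4\le tH\le1$. So the solution is global
and these bounds persist.

The first equation now gives $\eps a^{-4}W_N\lesssim t^{-2}$, and
\eqref{Wlow} gives $a^4\gtrsim\eps t^2$. Differentiating \eqref{forced}
repeatedly, with $|\nabla^jW_N|\lesssim W_N$, gives
$H_i=O_{s+1}(t^{-1})$.
\end{proof}

\subsection{The Green function that omits the runaways}

The highest derivatives in \eqref{Pi} cannot be treated as a
perturbation. We invert instead the operator
$\mathcal P=1+\eps\kappa\,\partial_t^2L$, familiar from the linearized
theory \cite{Hor,FW}. Isolating a logarithmic operator is also the key
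step in \cite{MPS}. Here we invert on the real frequency axis, which
discards the runaways.

\begin{lemma}\label{L5}
$\mathcal P$ has a bounded inverse on $L^2(\mathbb R)$. Let $p>1$,
$j\ge0$ and $0<\sigma<2$, with $j+\sigma$ not an integer. If
$v=O_j(\jt^{-p})$, then
\[
\mathcal P^{-1}v=O_{j+\sigma}\big((\mu\jt)^\sigma\jt^{-p}+\jt^{-5/2}\big).
\]
If $v$ is integrable and locally $C^j$, then $\mathcal P^{-1}v$ is
locally $C^{j+\sigma}$.
\end{lemma}

\begin{proof}
The symbol of $\mathcal P$ is $\wp(\xi/\mu)$, where
$\wp(\xi)=1-\kappa\xi^2\ln(i\xi/m)$. It has no real zero, because
$\wp(0)=1$ and $\operatorname{Im}\wp=-\frac\pi2\kappa\xi|\xi|$. For every
$l$,
\[
|\partial^l\wp^{-1}|\lesssim|\xi|^{-2-l}\ \ (|\xi|\ge1),\qquad
|\partial^l(\wp^{-1}-1)|\lesssim|\xi|^{3/2-l}\ \ (|\xi|\le1).
\]
Decompose the inverse Fourier transform $\mathcal G$ of $\wp^{-1}$
dyadically in frequency. These bounds show that $\mathcal G\in L^1$,
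that its piece at frequency $2^q\ge1$ has $L^1$ norm $O(2^{-2q})$, and
that $|\partial^l\mathcal G(t)|\lesssim|t|^{-5/2-l}$ away from $t=0$.

The kernel of $\mathcal P^{-1}$ is $\mu\mathcal G(\mu t)$. Split $v$ with
a cutoff which is 1 for $|t'-t|\le\frac23\jt$ and vanishes for
$|t'-t|\ge\frac34\jt$. On the near part, rescale time by $\jt$. The
dyadic bounds then give a gain of $\sigma$ derivatives at the cost of
$(\mu\jt)^\sigma$. The distant part gives a smooth function whose
scale-invariant derivatives are $O(\jt^{-5/2}\|v\|_{L^1})$.
\end{proof}

For the trace equation we need a right inverse $\mathcal G_b$ of
$1-\eps b\,\partial_t^2$. For $b=0$ it is the identity. Otherwise put
$\Lambda=(\eps|b|)^{-1/2}$ and
\[
\mathcal G_bv(t)=
\begin{cases}
\frac\Lambda2\int_{\mathbb R}e^{-\Lambda|t-t'|}v(t')\,dt',&b>0,\\[3pt]
\Lambda\int_t^\infty\sin(\Lambda(t'-t))\,v(t')\,dt',&b<0.
\end{cases}
\]
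The last equation of \eqref{sce} is equivalent to
\begin{equation}\label{trace}
(1-\eps b\,\partial_t^2)(a^{3/2}R)=-\eps a^{3/2}\mathcal Q_1,\qquad
\mathcal Q_1=\mathcal Q+b\,(\tfrac32\dot H+\tfrac94H^2)R .
\end{equation}

\subsection{Self-consistency}

Given a triple in $\mathcal K$, form the metric of Lemma~\ref{L4}. Let
$\tilde N$ and $\Pi$ be the particle density and the stress of the
quantum field on it. Define
\begin{align*}
v&=\eps\zeta_1\big(\Pi+a^{-4}\nabla W_{\tilde N}
+\kappa\,\partial_t^2Lu\big),&
\tilde u&=\mathcal P^{-1}v,\\
\tilde R&=-\eps a^{-3/2}\,\mathcal G_b(\zeta_1a^{3/2}\mathcal Q_1),&
\tilde u_0&=-a^{-4}\int_t^\infty a^4\,
(H\tilde R-\dot\beta\cdot\tilde u)\,dt' .
\end{align*}
We look for a fixed point of the map
$(N,u,u_0)\mapsto(\tilde N,\tilde u,\tilde u_0)$.
\medskip

\noindent{\bf The map preserves $\mathcal K$.}
We have $\tilde N\ge0$. By Lemmas~\ref{L3} and~\ref{L4},
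$\tilde N\to N_*$ in $L^1$ as $\eps\to0$, uniformly on $\mathcal K$.

When \eqref{Pi} is inserted in $v$, the terms of highest order combine
into $\eps\kappa\zeta_1$ times
\[
\partial_t^2L_0(u-\ddot\beta)+\partial_t^2(L-L_0)u .
\]
For $t\ge2$, \eqref{forced} gives $u-\ddot\beta=O_{s+1}(t^{-2})$, so
\eqref{L0} applies to the first term. The second is $O_r(t^{-3})$,
because $u\in L^1$ and the kernel of $L-L_0$ is smooth. Since
$a^3\lesssim t^{3/2}$, it follows that
\begin{equation}\label{v}
v=O_{r-1+\theta/2}(\eps t^{-4}\ln\mu t)+O_r(\eps t^{-1+o(1)}a^{-3}).
\end{equation}
By $a^4\gtrsim\eps t^2$, the second term is
$O_r(\eps^{1/4}t^{-5/2+1/16})$. In the first we use
$\ln\mu t\lesssim(\mu t)^{1/16}$. Apply Lemma~\ref{L5} with
$(j,\sigma)=(r-1,17/16)$ to the first term and with $(r,1/16)$ to the
second. This gives
\[
\tilde u=O_s(\eps^{7/32}\jt^{-19/8}).
\]

Next, $\mathcal Q_1=O_s(t^{-4})$ and $\mathcal G_b$ commutes with
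translations. For $b\ge0$ we get $\tilde R=O_s(\eps t^{-4})$. For $b<0$
we bound the sine by 1 and use $a(t')/a(t)\lesssim(t'/t)^{1/2}$, which
gives $\tilde R=O_s(\eps^{1/2}t^{-3})$. The same bound on $a$ gives
$|\tilde u_0|\lesssim\eps^{7/32}t^{-19/8}$. The equation
\begin{equation}\label{u0}
\dot{\tilde u}_0+4H\tilde u_0=H\tilde R-\dot\beta\cdot\tilde u
\end{equation}
then gives $\tilde u_0=O_{s+1}(\eps^{7/32}t^{-19/8})$. Since
$7/32>1/8$, the image lies in $\mathcal K$ for small $\eps$.

The map is continuous at fixed $\eps$. Indeed, the solution of
\eqref{forced} depends continuously on the triple on bounded intervals,
and Lemma~\ref{L3}(i) applies. The remaining terms converge by
interpolation and dominated convergence, using the bounds just proved.
The Schauder--Tychonoff theorem therefore gives a fixed point.
Comparing \eqref{HR} with \eqref{u0}, we see that at the fixed point
$R=\tilde R$ for $t\ge2$.
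\medskip

\noindent{\bf The fixed point is smooth.}
Suppose that, locally, $u\in C^{r+\theta}$ and $u_0\in C^{r+1+\theta}$
for some integer $r\ge9$ and some $\theta\in(0,1)$. Then
$H_i\in C^{r+1+\theta}$, and the local form of \eqref{v} gives
$v\in C^{r-1+\theta/2}$. By Lemma~\ref{L5}, $u\in C^{r+1+\theta/4}$, and
so is $\ddot\beta$.

The function $\tilde R$ has this regularity too. For $b\ne0$ the reason
is that $\mathcal G_b$ gains two derivatives. For $b=0$, $\tilde R$
vanishes for $t\le3$, while for $t\ge2$ we have
$R+\eps\zeta_1\mathcal Q=0$. Here $\mathcal Q$ is a polynomial in $R$,
$\ddot\beta$ and the $H_i$. The derivative of the left side with respect
to $R$ is $1+O(\eps)$, so the implicit function theorem applies.

Now \eqref{u0} gives $u_0\in C^{r+2+\theta/4}$. By induction on $r$ the
metric is smooth.
\medskip

\noindent{\bf The fixed point solves the field equations.}
For $t\ge4$ the equation $\mathcal Pu=v$ reads
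$u=\eps(\Pi+a^{-4}\nabla W)$. With \eqref{forced}, this is the second
equation of \eqref{sce}. The identity $R=\tilde R$ gives \eqref{trace},
which is the third.

So, for $t\ge4$, the conserved tensor
$G_{ab}-\eps\langle T_{ab}\rangle$ is trace-free and has isotropic
pressure. Its energy density is then a constant times $a^{-4}$. By
\eqref{forced} and \eqref{rho}, this density is
$u_0-\eps(\rho-a^{-4}W)=o(t^{-2})$. Since $a^4\lesssim t^2$, the constant
is zero, and the first equation of \eqref{sce} holds as well.

Lemma~\ref{L4} gives \eqref{tame}, because $s+1>10$, and it gives the
stated closeness to $g_*$. This proves Theorem~\ref{T1}.\qed

\section{Approach to the FLRW Universe: Decay of the Weyl Curvature}

We now prove Theorem~\ref{T2}. Let $g$ be any solution satisfying its
hypotheses. By \eqref{tame} and the trace equation, $R=O(\eps t^{-4})$
for $t\ge4$.

\subsection{Tame solutions are admissible}

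Suppose that
\begin{equation}\label{boot}
tH\ge\tfrac14,\qquad\Sigma^2\le1+1/t\qquad\text{on }[1,T].
\end{equation}
This is true for $T=4$. Using a cutoff on $[T,(1+c)T]$, with $c$ small
in terms of $C_0$, interpolate each $H_i$ to $1/(2t)$. The modified
metric is admissible with constants independent of $T$. It has the same
stress tensor as $g$ for $t\le T$, so Proposition~\ref{P} applies there.

Fix a large time $t_*$. On $[4,\min(T,t_*)]$ the proposition gives
$\eps|\Pi|\le C(t_*)\,\eps\ln(2\mu)$. By \eqref{R} and the second
equation of \eqref{sce}, the $H_i$ are as close as we wish to the
$H_i^*$ on this interval when $\eps_0$ is small. The inequalities
\eqref{boot} are then strict, so we may take $T\ge t_*$.

Choose first $t_*$ large and then $\eps_0$ small. By Lemma~\ref{L3}(i)
the modified metric has $\|N-N_*\|\le c_*$, so $W\ge c_*$. Since
$a\lesssim t^{1/2}$, the last term of \eqref{rho} is
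$O(t^{-1/2+o(1)}a^{-4})$. Therefore
\begin{equation}\label{pos}
\rho\ge\tfrac12c_*a^{-4}-Ct^{-4}\ln\mu t\qquad(t_*\le t\le T).
\end{equation}
The first equation of \eqref{sce} now gives
$\Sigma^2\le1+C\eps t^{-2}\ln\mu t$, and so $\partial_t(1/H)\le7/2$.
Both inequalities in \eqref{boot} are thus strict, and by continuity
they hold for all $T$.

Hence $g$ itself is admissible, and \eqref{Wlow} and \eqref{pos} hold
for its own particle density. From \eqref{pos} and $\eps\rho\le3H^2$ we
get $a^4\gtrsim\eps t^2$. After multiplication by $\eps$, all terms of
\eqref{rho} and \eqref{Pi} other than those containing $W$ are now
$O(\delta t^{-19/8})$, with $\delta=\eps^{1/8}$ as before.

Let a prime denote $d/d\tau$ from here on. Eliminating $\eps a^{-4}W$
from \eqref{sce} and using $t\gtrsim e^{2\tau}$, we obtain
\begin{equation}\label{osc}
\beta''+(1-\Sigma^2)(\beta'+3\nabla\ln W)=O(\delta e^{-3\tau/4}),\qquad
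\Sigma^2=\tfrac16|\beta'|^2 .
\end{equation}
Since $a^2H\gtrsim\eps^{1/2}$, the last identity of \eqref{mono} gives
\begin{equation}\label{budget}
\int_{t\ge4}\Sigma^2\,d\tau\le\tfrac12\ln(1/\eps)+C .
\end{equation}

\subsection{The potential well of the created particles}

The function $W$ is an integral of log-convex functions, so $\ln W$ is
convex. For a trace-free vector $\xi$,
\[
\xi\cdot\nabla^2W\,\xi
=\int\Big[2\sum_iw_i\xi_i^2-(w\cdot\xi)^2\Big]a\omega\,N\,d^2n .
\]
The bracket lies between $\sum w_i\xi_i^2$ and twice that sum. By
\eqref{Wlow}, $W$ attains a minimum at some $\beta_\infty$, and
$c_*\le W(\beta_\infty)\le W(0)\le C$. At that point
$\int w_i\,a\omega N\,d^2n=W/3$ for each $i$. Hence
\[
\mathsf h=3\nabla^2\ln W(\beta_\infty)
\]
has eigenvalues $h_1,h_2\in[1,2]$. The third derivatives of $\ln W$ are
bounded, so convexity gives
\begin{equation}\label{grad}
|\nabla\ln W(\beta)|\gtrsim\min(1,|\beta-\beta_\infty|).
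\end{equation}
In particular the minimum point is unique.

Put $Y=(\beta-\beta_\infty,\beta')$, and fix a small $\eta>0$ independent
of $\eps$. By \eqref{tame}, $\beta'''$ is bounded. If
$\int_\tau^{\tau+1}\Sigma^2$ is small enough in terms of $\eta$,
interpolation shows that $\beta'$ and $\beta''$ are small at $\tau$.
For small $\eps$, \eqref{osc} and \eqref{grad} then give
$|Y(\tau)|<\eta$. At $t=4$, on the other hand, $|\beta'|$ is close to
$\sqrt6$. By \eqref{budget} there is thus a first time $t_F$ at which
$|Y|=\eta$, and $\tau_F=\tau(t_F)\lesssim\ln(1/\eps)$. Since
$tH\ge1/4$, this means $t_F\le\eps^{-C}$.

\subsection{The final damped oscillation}

Let $\sigma=\tau-\tau_F$. While $Y$ is small, \eqref{osc} reads
\[
Y'=\mathsf AY+O(|Y|^2+\delta e^{-3\sigma/4}),\qquad
\mathsf A=\begin{pmatrix}0&1\\-\mathsf h&-1\end{pmatrix}.
\]
The eigenvalues of $\mathsf A$ are $-\frac12\pm2i\nu_j$, with
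$\nu_j=\frac12(h_j-\frac14)^{1/2}\in[\sqrt3/4,\sqrt7/4]$. Also
$\|e^{\mathsf A\sigma}\|\lesssim e^{-\sigma/2}$ for all real $\sigma$.
For small $\eta$ and $\delta\le\eta^2$, variation of constants and a
continuity argument give $|Y|\lesssim\eta e^{-\sigma/2}$ for
$\sigma\ge0$. Inserting this bound again gives
\begin{equation}\label{Y}
Y=e^{\mathsf A\sigma}Y_\infty+O(e^{-3\sigma/4}),\qquad
|Y_\infty-Y(\tau_F)|\lesssim\eta^2 .
\end{equation}
In particular $\eta/2\le|Y_\infty|\le2\eta$.

By \eqref{mono}, $a^2H=h_\infty(1+O(e^{-\sigma}))$ for some
$h_\infty>0$, and the ratio $a^2H/h_\infty$ is bounded above and below
for $\sigma\ge0$. The first equation of \eqref{sce} gives
$3h_\infty^2=\eps W(\beta_\infty)$. Integrating
$\partial_ta^2=2a^2H$, we find
\[
a^2=2h_\infty t\,\big(1+O((t/t_F)^{-1/2})\big).
\]
This proves the limits in (a). Completeness follows because all $a_i$
are bounded below, so that $dt/d(\text{affine parameter})$ is bounded on
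each causal geodesic. The value of $h_\infty$ and \eqref{mono} give (d).

Rewriting \eqref{Y} in terms of $t$ gives the expansion in (b), with
$\mathbf b_j$ along orthogonal eigenvectors of $\mathsf h$. At $t_F$ we
have both $a^2\lesssim\eps^{1/2}t_F$ and $a^3\gtrsim t_F$. Hence
$t_F\gtrsim\eps^{-3/2}$, which completes (b).

Finally, for $t\ge t_F$ we have
$R_{ab}R^{ab}=12H^4(1+O(\eta e^{-\sigma/2}))$. By \eqref{weyl} and
\eqref{osc},
\[
\mathcal E/H^2=\beta'+\tfrac12\mathsf h(\beta-\beta_\infty)
+O(e^{-3\sigma/4}).
\]
On a normal mode the linear part is multiplication by
$\frac12(h_j-1)\pm2i\nu_j$, whose modulus is at least $\sqrt3/2$. With
\eqref{Y} and the lower bound on $|Y_\infty|$, this proves both
statements in (c).\qed

\section{What Semiclassical Backreaction Does for the WCH}

\subsection{Consequences}

1) The damping needs neither small anisotropy nor matter put in by hand.
Lemma~\ref{L3} shows that no preparation $g_*$ avoids particle creation.
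However small $\hbar$ is, the created particles eventually end the
Kasner epoch. The limits $\hbar\to0$ and $t\to\infty$ do not commute.

2) The Lenz law of \cite{Hu} takes a definite form. The total production
is finite, and what remains to be produced after time $t$ is bounded by
\eqref{tail}. The final shape of space is the one that minimizes the
energy of the created particles at fixed volume.

3) In this regime the damping is slow. In ordinary units the final stage
begins at $t_F\gtrsim t_0(t_0/t_P)^3$, and from then on
$C_{abcd}C^{abcd}/R_{ab}R^{ab}$ falls only like $t^{-1/2}$. This is
compatible with the fast damping found in \cite{HP} for $t_0$ near $t_P$.

4) The result does not carry over to contraction. Reversing time in
Theorem~\ref{T1} gives exact solutions, in Hadamard states, which start
as contracting radiation FLRW universes and become nearly Kasner at
sub-Planckian curvature. These states are special. They show, however,
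that smoothing at the end of a cycle, as envisaged in \cite{Hu}, does
not follow from the semiclassical equation alone in this range of
curvature.

\subsection{Open issues}

We have treated one free conformal scalar field in a homogeneous,
diagonal geometry. Inhomogeneities, spatial curvature and metric
fluctuations are not covered. We have shown that tame solutions exist
and that all of those starting near $g_*$ isotropize, but not that they
are determined uniquely by finitely many data. We also require
$t_0\gg t_P$, so nothing is claimed about the singularity itself, to
which Penrose's hypothesis originally refers.

\end{document}
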